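\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\biRic}{biRic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A flux proof of rigidity]
{A Flux Proof of Rigidity for Stable Minimal Hypersurfaces in Positively Curved $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Wang proved that, in a four-manifold with nonnegative sectional
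curvature and uniformly positive scalar curvature, every complete two-sided
stable minimal hypersurface is totally geodesic and has zero normal Ricci
curvature. We give a short proof of their theorem. One second variation
inequality shows that the logarithm of a positive Jacobi function has
arbitrarily small flux through distant warped $\mu$-bubbles, and the
divergence theorem then forces the Jacobi potential to vanish. No splitting
theorem, level set argument, or parabolicity theory is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a two-sided minimal immersion
\[
M^n\longrightarrow (X^{n+1},\bar g)
\]
of a connected manifold that is complete in the induced metric. In terms of
its unit normal $\nu$ and second fundamental form $A$, the Jacobi potential is
\[
q:=|A|^2+\overline{\Ric}(\nu,\nu),
\]
and stability means that
\begin{equation}\label{eq:stability}
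\int_M q\phi^2\leq\int_M|D\phi|^2
\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
Here and below, $D$ and $\Delta$ are the connection and Laplacian of $M$.
The rigidity problem asks which ambient curvature conditions force
$q\equiv0$.

For $X=\R^3$, rigidity is due to Fischer-Colbrie--Schoen \cite{FCS},
do Carmo--Peng \cite{dCP}, and Pogorelov \cite{Pog}, and for $X=\R^4$ it is
due to Chodosh--Li \cite{CLR4}. Chodosh--Li--Stryker \cite{CLS} obtained it in
four-manifolds with nonnegative sectional curvature, uniformly positive scalar
curvature, and weakly bounded geometry. Hong--Wang \cite{HW} then showed that
the last condition is unnecessary. Our purpose is to give a simpler proof of
their result.

\begin{theorem}[{Hong--Wang \cite[Theorem~1.1]{HW}}]\label{thm:main}
Suppose that $M^3\to X^4$ is a complete, connected, two-sided stable minimal
immersion into a complete Riemannian manifold with
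\[
\overline{\Sec}\geq0,\qquad \overline R\geq\kappa>0.
\]
Then $A\equiv0$ and $\overline{\Ric}(\nu,\nu)\equiv0$.
\end{theorem}

The proof in \cite{HW} has three stages. The topology of $M$ is first
controlled by the spectral splitting theorem of Antonelli--Pozzetta--Xu
\cite{APX} and a theorem of Catino--Mari--Mastrolia--Roncoroni \cite{CMMR}.
Warped $\mu$-bubbles are then constructed in bands of fixed width. Finally,
a weighted Bochner identity is integrated over the level sets of harmonic
functions vanishing on these bubbles, which shows that $M$ is parabolic.

We use only the $\mu$-bubbles. Stability gives a function $u>0$ with
$\Delta u+qu=0$, that is,
\begin{equation}\label{eq:log-jacobi}
-\Delta\log u=q+|D\log u|^2.
\end{equation}
Let $\Sigma$ be a boundary component of a $\mu$-bubble with weight $u$, placed
in a band of large width $2\pi/\eps$. We estimate its second variation twice,
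once with the scalar curvature of $M$ and once with the Ricci curvature of
$M$. The results are
\[
\Area(\Sigma)\leq\frac{8\pi}{\kappa-\eps^2},
\qquad
\int_\Sigma|D\log u|^2\leq\eps^2\Area(\Sigma).
\]
If $\Sigma$ encloses a bounded region $U$, then \eqref{eq:log-jacobi} gives
\[
\int_Uq\leq\int_\Sigma|D\log u|\leq\frac{8\pi\eps}{\kappa-\eps^2},
\]
and we let $\eps\to0$. To find such a component we work on the universal
cover. The same second variation inequality shows that this cover has one end
unless $q\equiv0$. Beyond textbook material, the proof quotes only the
existence of $u$ and the existence of smooth $\mu$-bubbles, both of which are
also used in \cite{HW}.

The tools have the following sources. The $\mu$-bubble method is due to Gromov
\cite{Gromov}, and we use it in the form given by Zhu \cite{Zhu21} and
Chodosh--Li \cite{CLsoap}. The area bound is the rearrangement of Schoen--Yau
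\cite{SY}, applied as in \cite{MW,HW}. The Ricci form of the second variation
appears in Antonelli--Xu \cite{AX} and in \cite{APX}. The statement on ends is
a special case of results in \cite{APX,CMMR}; see also \cite{HWsplit}. We
prove it by the method of \cite{APX}, with a barrier modeled on Zhu
\cite{Zhu23}. In our situation there is a weight satisfying a strict
inequality everywhere, so the surface-capturing argument and the density
estimates of \cite{APX} are not required. Munteanu--Wang \cite[Section~3]{MW}
integrated the Laplacian of the logarithm of an eigenfunction over the region
inside a warped $\mu$-bubble, using scalar curvature to bound the flux. Under
the pointwise condition $\Ric\geq0$, $\mu$-bubbles have also been used to
prove linear volume growth; see \cite{CLSvol}. The observation added here is
that, in a wide band, the Ricci estimate makes the flux of $\log u$ tend to
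zero. This replaces the whole harmonic function stage of \cite{HW}.

Section~\ref{sec:identities} turns Theorem~\ref{thm:main} into an intrinsic
problem on a simply connected manifold. Section~\ref{sec:bubbles} contains the
$\mu$-bubble inequality. We apply it to the ends of $M$ in
Section~\ref{sec:topology}, and to the flux of $\log u$ in
Section~\ref{sec:proof}.

\section{Curvature inequalities and the intrinsic reduction}
\label{sec:identities}

Let $M^3\to X^4$ be as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:gauss}
For every unit vector $e$ tangent to $M$,
\begin{equation}\label{eq:curvature}
q\geq0,\qquad \Ric_M(e,e)+q\geq0,\qquad R_M+2q\geq\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline{\Ric}\geq0$, we have $q\geq|A|^2\geq0$. Complete $e$ to an
orthonormal basis $e,e_2,e_3$. By minimality and the Gauss equation,
\begin{equation}\label{eq:gauss}
\Ric_M(e,e)=\overline{\Sec}(e,e_2)+\overline{\Sec}(e,e_3)-|A(e,\cdot)|^2,
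\end{equation}
which is at least $-|A|^2\geq-q$. The trace of \eqref{eq:gauss} is
$R_M=\overline R-2\overline{\Ric}(\nu,\nu)-|A|^2$, so
$R_M+2q=\overline R+|A|^2\geq\kappa$.
\end{proof}

Both terms in $q$ are nonnegative, so it suffices to prove $q\equiv0$. If $M$
is compact, this follows by taking $\phi=1$ in \eqref{eq:stability}. On a
complete noncompact manifold, \eqref{eq:stability} is equivalent to the
existence of a smooth $u>0$ with $\Delta u+qu=0$ \cite[Theorem~1]{FCS}. We lift
the metric, $q$, and $u$ to the universal cover. Thus we assume from now on
that
\begin{quote}
$M^3$ is complete, noncompact, and simply connected, and the smooth functions
$q$ and $u>0$ satisfy \eqref{eq:log-jacobi} and \eqref{eq:curvature}.
\end{quote}
The immersion plays no further role.

We shall use the standard smoothing of Lipschitz functions \cite{GW}: for each
$1$-Lipschitz $d:M\to\R$ there is $\rho\in C^\infty(M)$ with
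\begin{equation}\label{eq:smoothing}
|\rho-\tfrac12d|\leq1,\qquad |D\rho|\leq1.
\end{equation}
If $d$ is proper, then so is $\rho$.

\section{The warped \texorpdfstring{$\mu$}{mu}-bubble inequality}
\label{sec:bubbles}

We recall the existence theorem for warped $\mu$-bubbles
\cite[Proposition~12]{CLsoap}; see also \cite[Proposition~2.1]{Zhu21}.
Let $N$ be a compact connected Riemannian three-manifold whose boundary is the
disjoint union of two nonempty closed surfaces $\partial_\pm N$. Let
$w\in C^\infty(N)$, let $h\in C^\infty(\operatorname{int}N)$ tend to
$\pm\infty$ at $\partial_\pm N$, and let $\Omega_0$ be a smooth collar of
$\partial_+N$. Then
\[
\mathcal E(\Omega):=\int_{\partial^*\Omega\cap\operatorname{int}N}e^w
-\int_N(\chi_\Omega-\chi_{\Omega_0})\,he^w
\]
has a minimizer among Caccioppoli sets with
$\Omega\mathbin{\triangle}\Omega_0\Subset\operatorname{int}N$, and the boundary
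of the minimizer in $\operatorname{int}N$ is a smooth closed embedded surface.
No curvature hypothesis is involved.

\begin{lemma}\label{lem:bubble}
Let $w,\rho\in C^\infty(M)$, with $\rho$ proper and $|D\rho|\leq1$. Let $a<b$
be regular values of $\rho$ lying in $\rho(M)$, and let
$\eta:(a,b)\to\R$ be a smooth function tending to $+\infty$ at $a$ and to
$-\infty$ at $b$. On $\{a<\rho<b\}$ define
\[
P:=-\Delta w-\tfrac12|Dw|^2+\bigl(\tfrac12\eta^2-|\eta'|\bigr)\circ\rho.
\]
Then there is an open set $\Omega$, with nonempty smooth compact boundary,
such that
\[
\{\rho\leq a\}\subset\Omega\subset\overline\Omega\subset\{\rho<b\}
\]
and each component $\Sigma$ of $\partial\Omega$, with unit normal $\n$,
satisfies
\begin{align}
\int_\Sigma\bigl(\Ric_M(\n,\n)+P\bigr)&\leq0,\label{eq:ricci-form}\\
\int_\Sigma\bigl(\tfrac12R_M+P\bigr)&\leq4\pi.\label{eq:scalar-form}
\end{align}
\end{lemma}

\begin{proof}
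Put $h=\eta\circ\rho$. Minimize $\mathcal E$ on each component of the compact
band $\{a\leq\rho\leq b\}$ that meets both $\{\rho=a\}$ and $\{\rho=b\}$. Let
$\Omega$ be the union of these minimizers, the set $\{\rho\leq a\}$, and the
components of the band that miss $\{\rho=b\}$. This set has smooth compact
boundary and satisfies the stated inclusions. Its boundary is nonempty because
$M$ is connected.

Let $\n$ point out of $\Omega$. Write $\nabla$ and $\Delta_\Sigma$ for the
gradient and Laplacian of $\Sigma$, $A_\Sigma$ for its second fundamental
form, and $H=\operatorname{div}_\Sigma\n$. If $\Sigma$ alone is moved with
normal speed $\varphi$, the first variation of $\mathcal E$ is
$\int_\Sigma(H+w_\n-h)\varphi e^w$, where $w_\n=\langle Dw,\n\rangle$. Hence
\begin{equation}\label{eq:first-variation}
H+w_\n=h.
\end{equation}
Along this variation $\dot\n=-\nabla\varphi$ and
$\dot H=-\Delta_\Sigma\varphi-(\Ric_M(\n,\n)+|A_\Sigma|^2)\varphi$.
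Nonnegativity of the second variation therefore reads
\[
\int_\Sigma\bigl(\Ric_M(\n,\n)+|A_\Sigma|^2-D^2w(\n,\n)+h_\n\bigr)\varphi^2e^w
\leq\int_\Sigma|\nabla\varphi|^2e^w.
\]
Take $\varphi=e^{-w/2}$, so that the right side is
$\frac14\int_\Sigma|\nabla w|^2$. Squaring \eqref{eq:first-variation} shows
that
\begin{align*}
-D^2w(\n,\n)&=-\Delta w+\Delta_\Sigma w+Hw_\n\\
&=-\Delta w+\Delta_\Sigma w+\tfrac12\bigl(h^2-H^2-w_\n^2\bigr).
\end{align*}
Moreover,
\[
\int_\Sigma\Delta_\Sigma w=0,\qquad
\tfrac12w_\n^2+\tfrac14|\nabla w|^2\leq\tfrac12|Dw|^2,\qquad
h_\n\geq-|\eta'|\circ\rho.
\]
Substituting, we obtain
\begin{equation}\label{eq:master}
\int_\Sigma\bigl(\Ric_M(\n,\n)+|A_\Sigma|^2-\tfrac12H^2+P\bigr)\leq0.
\end{equation}
Since $\Sigma$ is a surface, $|A_\Sigma|^2\geq\frac12H^2$, and
\eqref{eq:ricci-form} follows. If $K_\Sigma$ is the Gauss curvature of
$\Sigma$, the Gauss equation gives
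\[
\Ric_M(\n,\n)+|A_\Sigma|^2-\tfrac12H^2
=\tfrac12R_M-K_\Sigma+\tfrac12|A_\Sigma|^2.
\]
As $\Sigma$ is connected, $\int_\Sigma K_\Sigma\leq4\pi$ by Gauss--Bonnet.
Thus \eqref{eq:master} also implies \eqref{eq:scalar-form}.
\end{proof}

\section{Reduction to one end}\label{sec:topology}

The first application of Lemma~\ref{lem:bubble} uses only
\eqref{eq:ricci-form}.

\begin{proposition}\label{prop:one-end}
If $q\not\equiv0$, then $M$ has one end: the complement of a compact set
never has two unbounded components.
\end{proposition}

\begin{proof}
\emph{Step 1: a strictly superharmonic function.}
Exhaust $M$ by smooth bounded domains $M_1\subset M_2\subset\cdots$, and solve
$(1-\Delta)f_j=u$ in $M_j$ with $f_j=0$ on $\partial M_j$. Since
$(1-\Delta)u=u+qu\geq u$, the maximum principle gives
$0<f_j\leq f_{j+1}\leq u$ in $M_j$. By interior elliptic estimates, the limit
$f$ is smooth, with $0<f\leq u$ and $(1-\Delta)f=u$. The function
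$(1-\Delta)(u-f)=qu$ is nonnegative and not identically zero, so $u-f>0$ by the
strong maximum principle. Consequently
\[
V:=-\frac{\Delta f}{f}=\frac{u-f}{f}>0\qquad\text{on }M.
\]
For $w:=\log u+\log f$, equation \eqref{eq:log-jacobi} yields
\begin{equation}\label{eq:strict-weight}
-\Delta w=q+V+|D\log u|^2+|D\log f|^2\geq q+V+\tfrac12|Dw|^2.
\end{equation}

\smallskip
\noindent\emph{Step 2: a bubble between two ends.}
Suppose that $K$ is compact and that $M\setminus K$ has at least two unbounded
components. Call one of them $E$. Set $d=\dist(\cdot,K)$ on $E$ and
$d=-\dist(\cdot,K)$ elsewhere. Since $\partial E\subset K$, the function $d$ is
$1$-Lipschitz. It is also proper and unbounded in both directions, so
\eqref{eq:smoothing} provides a proper surjective $\rho:M\to\R$.

Fix a smooth $\sigma:\R\to[-1,1]$ that equals $1$ on $(-\infty,-1]$, vanishes
near $0$, and equals $-1$ on $[1,\infty)$. By Sard's theorem, both $L$ and
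$-L$ are regular values of $\rho$ for almost every $L>2$. For such $L$ put
\[
\eta(t):=\frac{2\sigma(t)}{L-|t|},\qquad -L<t<L.
\]
Then $|\eta'|=\frac12\eta^2$ for $1\leq|t|<L$, while $|\eta'|\leq C/L$ for
$|t|\leq1$, with $C$ depending only on $\sigma$. Choose $L$ so large that
$V>C/L$ on the compact set $\{|\rho|\leq1\}$, and apply
Lemma~\ref{lem:bubble}. By \eqref{eq:curvature} and \eqref{eq:strict-weight},
\[
\Ric_M(\n,\n)+P\geq V+\bigl(\tfrac12\eta^2-|\eta'|\bigr)\circ\rho>0
\]
at every point of $\partial\Omega$. This contradicts \eqref{eq:ricci-form}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the setting of Section~\ref{sec:identities}, assume that $q\not\equiv0$.
Fix a closed geodesic ball $K$, centered at a point $o$, with $\int_Kq>0$.
Let $\rho$ be given by \eqref{eq:smoothing} with $d=\dist(o,\cdot)$. By Sard's
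theorem there are arbitrarily large $L$ for which $L$ and $2L$ are regular
values of $\rho$. We take $L$ so large that $K\subset\{\rho\leq L\}$ and
$\eps:=2\pi/L<\sqrt\kappa$. Apply Lemma~\ref{lem:bubble} with
\[
w=\log u,\qquad
\eta(t)=\eps\cot\frac{\eps(t-L)}2,\qquad L<t<2L.
\]
The resulting set $\Omega$ is bounded and contains $K$. Since
$|\eta'|=\frac12(\eta^2+\eps^2)$, equation \eqref{eq:log-jacobi} gives
\[
P=q+\tfrac12|D\log u|^2-\tfrac12\eps^2.
\]
In view of \eqref{eq:curvature}, the estimates \eqref{eq:ricci-form} and
\eqref{eq:scalar-form} imply
\begin{equation}\label{eq:two-estimates}
\int_\Sigma|D\log u|^2\leq\eps^2\Area(\Sigma),
\qquad
(\kappa-\eps^2)\Area(\Sigma)\leq8\pi
\end{equation}
for every component $\Sigma$ of $\partial\Omega$.

We claim that one of the components $\Sigma_1,\dots,\Sigma_m$ of
$\partial\Omega$ encloses $K$. Because $M$ is simply connected, each
$\Sigma_i$ divides $M$ into two connected open sets. By
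Proposition~\ref{prop:one-end}, one of them is bounded; call it $U_i$. Join
$o$ to a point outside
$\overline\Omega\cup\overline{U_1}\cup\dots\cup\overline{U_m}$ by a path
transverse to $\partial\Omega$. The path crosses $\partial\Omega$ an odd
number of times, so it crosses some $\Sigma_i$ an odd number of times. For
this $i$ we have $o\in U_i$. Since $K$ is connected and misses $\Sigma_i$, it
follows that $K\subset U_i$, as claimed.

Now integrate \eqref{eq:log-jacobi} over $U_i$. Using $q\geq0$, the divergence
theorem, the Cauchy--Schwarz inequality, and \eqref{eq:two-estimates}, we find
\begin{equation}\label{eq:flux}
\int_Kq\leq-\int_{U_i}\Delta\log u
\leq\int_{\Sigma_i}|D\log u|
\leq\eps\Area(\Sigma_i)
\leq\frac{8\pi\eps}{\kappa-\eps^2}.
\end{equation}
The right side tends to zero as $L\to\infty$, contradicting $\int_Kq>0$.
Hence $q\equiv0$, and both $|A|^2$ and $\overline{\Ric}(\nu,\nu)$ vanish.
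\end{proof}

\begin{remark}
The same proof allows two relaxations of the hypotheses. First,
$\overline{\Sec}\geq0$ may be replaced by $\overline{\Ric}\geq0$ together with
$\overline{\biRic}\geq0$, where
\[
\overline{\biRic}(e,e'):=\overline{\Ric}(e,e)+\overline{\Ric}(e',e')
-\overline{\Sec}(e,e')
\]
for orthonormal $e,e'$. Indeed, Lemma~\ref{lem:gauss} remains true, because
\eqref{eq:gauss} gives
\[
\Ric_M(e,e)+q=\overline{\biRic}(e,\nu)+|A|^2-|A(e,\cdot)|^2\geq0.
\]
Second, the scalar curvature bound is used only in \eqref{eq:two-estimates},
at points within distance $4L+2$ of $o$. Let $\kappa(r)$ be the infimum of
$\overline R$ on the ambient ball of radius $r$ about the image of $o$. Then
\eqref{eq:flux} holds with $\kappa(4L+2)$ in place of $\kappa$ whenever
$\kappa(4L+2)>\eps^2$. It is therefore enough to assume that
$r\kappa(r)\to\infty$ as $r\to\infty$, a condition that does not depend on the
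center of the balls.
\end{remark}

\end{document}
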